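\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{On the prevalence of matching for Salem numbers of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every Salem number $\beta$ of degree four, the intermediate $\beta$-transformation $x\mapsto\beta x+\alpha \bmod 1$ has matching for Lebesgue almost every $\alpha$. Bruin, Carminati and Kalle found numerical evidence for this at the smallest such slope and left the question open. To our knowledge, these are the first slopes other than Pisot numbers for which matching is shown to be prevalent.
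\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Expansions in non-integer bases go back to R\'enyi \cite{Re} and Parry \cite{P60,P64}. They are generated by the \textsl{intermediate $\beta$-transformations}
\[
T_\alpha(x)=\beta x+\alpha \bmod 1,\qquad \beta>1,\quad \alpha\in[0,1),\quad x\in[0,1),
\]
which we extend to $x=1$ by continuity from the left. Both the symbolic dynamics and the invariant density of $T_\alpha$ are determined by the orbits of $0$ and $1$. The map has \textsl{matching} if $T_\alpha^n(0)=T_\alpha^n(1)$ for some $n$. In that case Parry's series for the invariant density \cite{P64} is a finite sum.

Li, Sahlsten, Samuel and Steiner \cite{LSSS} proved that the parameters giving a subshift of finite type are dense in $\{(\beta,\alpha): 1<\beta<2,\ 0\le\alpha\le2-\beta\}$, and asked what remains true when $\beta$ is fixed. Multinacci numbers were treated in \cite{QSW}. Sun, Li and Ding \cite{SLD} then showed that, for fixed $\beta\in(1,2)$, the finite type parameters and the matching parameters in $(0,2-\beta)$ have the same closure. There are only countably many of the former, whereas the latter can fill intervals. The measure theoretic form of the problem is therefore to find the slopes for which matching is \textsl{prevalent}, meaning that it holds for almost every $\alpha$.

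Bruin, Carminati and Kalle \cite{BCK} established prevalence for quadratic Pisot numbers and the tribonacci number, and Dajani and Huang \cite{DH} did so for generalised multinacci numbers; see also \cite{BK}. All these slopes are Pisot numbers, for which $T_\alpha^n(1)-T_\alpha^n(0)$ takes only finitely many values. It was noticed in \cite{BCK} that matching also occurs for some \textsl{Salem numbers}: algebraic integers $\beta>1$ whose other conjugates lie in the closed unit disc, with at least one on the unit circle. For the Salem root of $x^4-x^3-x^2-x+1$, experiments there suggested prevalence, and the question was left open. We settle it for every Salem number of this degree.

\begin{theorem}\label{thm:main}
If $\beta$ is a Salem number of degree four, then $T_\alpha$ has matching for Lebesgue almost every $\alpha\in[0,1)$.
\end{theorem}

Matching at a parameter outside $\Q(\beta)$ persists in a neighbourhood. Hence, for these slopes, the invariant density is a step function on an open set of parameters of full measure. By \cite[Theorem 1.1]{SLD}, it also follows that the finite type parameters are dense in $(0,2-\beta)$ when such a slope is less than two.

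The proof follows the Galois conjugate of the difference of two orbits under $\beta\mapsto\lambda$, where $|\lambda|=1$. This conjugate moves in the plane with bounded steps, and matching means that it hits the origin. Boyd \cite{Bo} used random walks as a heuristic model for conjugates of this kind. Here the steps are strongly dependent and the environment is deterministic. Moreover, dimension two is critical, so a central limit theorem does not imply recurrence: an anisotropy of order $1/\log r$ in the covariance at distance $r$ can make a planar martingale transient. We prove a central limit theorem in Sections \ref{sec:flat}--\ref{sec:clt}, and show in Sections \ref{sec:meet} and \ref{sec:sep} that the origin is always accessible. In Sections \ref{sec:coup} and \ref{sec:aniso} we use positive definiteness to bound the anisotropy summed over many scales. Recurrence follows in Section \ref{sec:end}.

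Several techniques are adapted from other settings. We use standard pairs as in \cite{CD}, hyperbolic times as in \cite{Al}, and a comparison of parameter and phase space as in \cite{BK,Schn}. The use of an Aleksandrov--Bakelman--Pucci estimate follows work on balanced random walks \cite{DGR,La}. The enlargement of configurations in Lemma \ref{lem:trap} resembles the stable pair argument of \cite{CKK}. The maximal cluster in Proposition \ref{prop:sep} is Schief's device \cite{Schi}, and Bessel integrals like that in Proposition \ref{prop:aniso} are classical for isotropic flows \cite{BH}.

Our argument gives no rate. The analogy with planar random walks suggests a question. Is the measure of the set of $\alpha$ for which matching has not occurred by time $n$ of order $1/\log n$?

\section{Preliminaries}

Throughout, $\beta$ is a Salem number of degree four. The letters $c$ and $C$ denote positive constants, which may change from line to line and may depend on $\beta$ and, once it is fixed, on $\alpha$. We write $|\cdot|$ also for Lebesgue measure, and $\langle z,w\rangle=\operatorname{Re}(z\bar w)$.

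\subsection{Salem numbers of degree four}

The number $\beta$ is a unit. Its other conjugates are $1/\beta$, $\lambda$ and $\bar\lambda$, where $|\lambda|=1$ and $\lambda$ is not a root of unity. Since $(\beta+\beta^{-1}-2)(2-\lambda-\bar\lambda)$ is a positive integer, we have $\beta+\beta^{-1}>9/4>\sqrt5$, and so $\beta^{-1}+\beta^{-2}<1$.

Let $R=\Z[\beta]$. For $d\in R$, let $d'$ and $d^*$ be its images under $\beta\mapsto1/\beta$ and $\beta\mapsto\lambda$. The vectors $(d,d',d^*)$ form a lattice in $\RR^2\times\CC$, and
\begin{equation}\label{eq:norm}
|d|\,|d'|\,|d^*|^2\ge1\qquad(d\ne0).
\end{equation}
Fix $B$ so large that $B/\beta+\beta+1<B$ and that $\{d^*:|d|\le1/2,\ |d'|\le B\}$ is relatively dense in $\CC$. For the latter, use relative density of the lattice and multiply by a negative power of $\beta$. Set
\[
\Lambda=\{d\in R:|d|\le1,\ |d'|<2B\}.
\]
Applying \eqref{eq:norm} to differences gives, for every interval $E$, every $z\in\CC$ and every $\rho>0$,
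\begin{equation}\label{eq:count}
\#\{d\in\Lambda\cap E:|d^*-z|\le\rho\}\le C(1+|E|\rho^2).
\end{equation}

Baker's theorem \cite[Chapter 3]{Ba} gives $|\lambda^q-1|\ge cq^{-C}$ for $q\ge1$. For every $Q$, Dirichlet's theorem gives $q\le Q$ with $|\lambda^q-1|\le2\pi/Q$. Taking powers of this $\lambda^q$, we find $\gamma\in(0,1/16]$, fixed from now on, such that for $N\ge1$
\begin{equation}\label{eq:baker}
\{\lambda^k:N\le k\le2N\}\ \text{ is $CN^{-16\gamma}$-dense in the unit circle.}
\end{equation}

\subsection{Intermediate $\beta$-transformations}

Let $\alpha\notin\Q(\beta)$, and write $T=T_\alpha$ and $a(x)=\lfloor\beta x+\alpha\rfloor$. A \textsl{cut of level} $n\ge1$ is a point $x\in(0,1)$ with $T^nx=0$. Since
\[
T^nx\in\beta^nx+\alpha\frac{\beta^n-1}{\beta-1}+R,
\]
no point of $\Q(\beta)$ is a cut, and cuts which differ by an element of $\Q(\beta)$ have the same level. Also, $T^nu=T^kv$ with $u,v\in\Q(\beta)$ forces $n=k$.

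The cuts of level at most $n$ divide an open interval $I$ into the \textsl{pieces} of $T^n$ on $I$. If a piece begins (respectively, ends) at a cut of level $n-j$, then its image begins at $T^j0$ (respectively, ends at $T^j1$). The image under $T^n$ of an open subinterval of a piece is an \textsl{affine image} of $I$. Let $p_n(I)$ be the number of pieces. Fix $k$ with $\beta^k>2$. There are finitely many cuts of level at most $k$, so $p_{n+k}(I)\le2p_n(I)+C\beta^n|I|$. Hence, for some $\vartheta<1$,
\begin{equation}\label{eq:pieces}
p_n(I)\le C\beta^n(|I|+\vartheta^n).
\end{equation}

If $\beta>2$, put $H=\emptyset$. If $\beta<2$, put
\[
H=\{\alpha:\alpha+\beta-2\le(1-\alpha)/(\beta-1)\le\alpha\}\subset(2-\beta,1).
\]
The map $\alpha\mapsto\tilde\alpha=(\beta\alpha-1)/(\beta-1)$ sends $H$ onto $[0,2-\beta]$. For $\alpha\in H\setminus\Q(\beta)$, direct substitution shows that $\psi(x)=(\beta-1)x+\alpha\bmod1$ satisfies $T_\alpha\circ\psi=\psi\circ T_{\tilde\alpha}$, $\psi(0)=T_\alpha0$ and $\psi(1)=T_\alpha1$. Thus matching at $\tilde\alpha$ implies matching at $\alpha$, and it suffices to prove Theorem \ref{thm:main} outside $H$. From now on $\alpha\notin H\cup\Q(\beta)$.

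\begin{lemma}\label{lem:cover}
Every open interval has an affine image of length greater than $1/\beta$.
\end{lemma}

\begin{proof}
Suppose that the supremum $L$ of these lengths is at most $1/\beta$, and take an affine image of length close to $L$. It contains exactly one cut of level one. Its two parts have length at most $L/\beta$, so $\beta<2$. They are mapped onto intervals $(b,1)$ and $(0,\tilde b)$. If one of these contained no cut of level one, the corresponding part would have length at most $L/\beta^2$, contradicting $\beta^{-1}+\beta^{-2}<1$. So they contain the last and the first piece of $T$, and $(0,T1)$ and $(\alpha,1)$ are affine images.

If $\alpha<2-\beta$, their lengths add up to $\beta>2/\beta$, a contradiction. If $\alpha>2-\beta$, one of them contains the fixed point $(1-\alpha)/(\beta-1)$, because $\alpha\notin H$. This point lies in the middle piece of $T$, which is mapped onto $(0,1)$. Therefore $(0,1)$ is an affine image, again a contradiction.
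\end{proof}

In particular, every open interval is mapped onto $[0,1)$ by all large iterates. Let $\mathcal L\varphi(x)=\beta^{-1}\sum_{Tu=x}\varphi(u)$. For piecewise linear expanding maps with this covering property, the following is standard \cite{HK,Li}. There is a unique absolutely continuous invariant probability measure $\mu$. Its density $h$ satisfies $c\le h\le C$ and, after increasing $\vartheta<1$,
\begin{equation}\label{eq:mix}
\Bigl\|\mathcal L^n\varphi-h\int\varphi\,dx\Bigr\|_{L^\infty}\le C\vartheta^n\|\varphi\|_{BV}.
\end{equation}
It follows that $\mu\times\mu$ is mixing, and is the only absolutely continuous invariant probability measure of $T\times T$.

\begin{lemma}\label{lem:branch}
There is an interval $U_1$ with $|U_1|>1/\beta$ and the following property. If $|I|\ge\eps$ and $n\ge n(\eps)$, then $I$ contains at least $c\beta^n|I|$ disjoint intervals which $T^n$ maps affinely onto $U_1$.
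\end{lemma}

\begin{proof}
Let $U_0$ be an interval avoiding $T^j0$ and $T^j1$ for $j<k$. By \eqref{eq:mix}, almost every point of $U_0$ lies in the images of at least $c\beta^n|I|$ pieces. At most $2p_{n-k}(I)\le C\beta^{n-k}|I|$ of these images have an endpoint in $U_0$. If $k$ is large, at least half of them therefore contain $U_0$. Now apply Lemma \ref{lem:cover} to $U_0$.
\end{proof}

\subsection{Pairs of orbits}

A \textsl{state} is a pair $s=(J,t)$, where $J$ is a non-empty open interval and $J,J+t\subset(0,1)$. We view it as the segment $\{(x,x+t):x\in J\}$ and call $|J|$ its \textsl{length}. Choose $x$ uniformly in $J$, and set
\[
x_n=T^nx,\qquad y_n=T^n(x+t),\qquad t_n=y_n-x_n,\qquad b_n=a(y_n)-a(x_n).
\]
Then $t_{n+1}=\beta t_n-b_n$. Let $I_n$ be the largest open interval with $x\in I_n\subset J$ such that $I_n$ and $I_n+t$ contain no cut of level at most $n$, and put $J_n=T^nI_n$. Given $I_n$, the point $x_n$ is uniform in $J_n$. Thus $s_n=(J_n,t_n)$ is a Markov chain, whose possible values we call the \textsl{descendants} of $s$. The chain \textsl{merges} by time $n$ if $t_n=0$. The state $s$ is \textsl{separated} if no descendant has second coordinate zero.

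By \eqref{eq:pieces}, applied to $J$ and $J+t$, there is a constant $C_0\ge1$ with
\begin{equation}\label{eq:growth}
\E|J_n|^{-1}\le C_0(1+\vartheta^n/|J|).
\end{equation}
Put $\delta=1/(200C_0)$, and call a state \textsl{long} if its length is at least $\delta$. We use the following facts freely.
\begin{itemize}
\item Once $\vartheta^n\le|J|$, we have $\PP(|J_n|<\eta)\le2C_0\eta$. In particular, $s_n$ is then long with probability at least $0.99$.
\item At every time there is a descendant of length at least $c|J|$.
\item The first time at which the chain is long exceeds $j$ with probability at most $Ce^{-cj}/|J|$. Indeed, from a state which is not long, a fixed number of steps halves the expected reciprocal length.
\item The densities of $x_n$ and $y_n$ are at most $C/|J|$.
\item If $K\subset J$ is an interval and $\beta^{-n}\le|K|/4$, then $\PP(I_n\subset K)\ge|K|/2$.
\end{itemize}

If $t=d\in\Lambda$, then $t_n\in\Lambda$ for all $n$. We then call $s$ a \textsl{lattice state} of \textsl{radius} $r=|d^*|$, and we call it \textsl{regular} if $|J|\ge r^{-20}$. The radius changes by at most $C$ in one step. If $t\in R$, then $t_n\in\Lambda$ after a time bounded in terms of $|t'|$. For $d\in\Lambda$ write $J(d)=(0,1)\cap(-d,1-d)$. By \eqref{eq:norm}, applied to $1\pm d$, the state $(J(d),d)$ is regular whenever $|d^*|$ is large.

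\subsection{A planar martingale}

Let $\bar a=\int a\,d\mu$, and define
\[
S_n(x)=\sum_{j<n}\lambda^{-j-1}\bigl(a(T^jx)-\bar a\bigr),\qquad F(x)=\lim_{n\to\infty}\int_0^xS_n(u)\,du.
\]
By \eqref{eq:mix}, $|\int_J(a\circ T^j-\bar a)|\le C\min(|J|,\vartheta^j)$. So $F$ is continuous, and its mean slope $u(J)$ on $J$ satisfies $|u(J)|\le C\log(e/|J|)$. On each piece of $T^n$ the function $S_n$ is constant, and
\begin{equation}\label{eq:F}
F(x)=S_n(x)\,x+(\lambda\beta)^{-n}F(T^nx)+\text{constant}.
\end{equation}
For any initial state, $X_n=u(I_n)-u(I_n+t)$ is a martingale. With $\ell_n=\log(e/|J_n|)$ we have
\[
X_n=S_n(x_0)-S_n(y_0)+O(\ell_n)=-\sum_{j<n}\lambda^{-j-1}b_j+O(\ell_n).
\]
For a lattice state $(J,d)$, put
\[
\zeta_n=\lambda^{-n}t_n^*=d^*+S_n(x_0)-S_n(y_0),\qquad M_n=d^*+X_n=\zeta_n+O(\ell_n).
\]
Note that $\lambda^nM_n$ is the value of $M_0$ for the state $s_n$. By \eqref{eq:growth}, $\sum_{n\le N}\|\ell_n\|_p^2\le C_p(N+\ell_0^3)$. The inequalities of Burkholder and Minkowski now give, for $p\ge2$,
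\begin{equation}\label{eq:moment}
\Bigl\|\max_{n\le N}|M_n-M_0|\Bigr\|_p+\Bigl\|\max_{n\le N}|\zeta_n-\zeta_0|\Bigr\|_p\le C_p(N+\ell_0^3)^{1/2}.
\end{equation}

Correlations decay exponentially and $\lambda^2\ne1$. Hence $\int|S_m|^2d\mu=\sigma^2m+O(1)$ for some $\sigma\ge0$, while $\int S_m^2\,d\mu=O(1)$. If $x$ is uniform on an interval of length at least $m^{-20}$, then discarding the first $C\log m$ terms and using \eqref{eq:mix} gives
\begin{equation}\label{eq:var}
\E|S_m(x)|^2=\sigma^2m+O(\sqrt m\log m),\qquad \E S_m(x)^2=O(\sqrt m\log m).
\end{equation}

\subsection{Typical parameters}

For a finite set $Y\subset\Q(\beta)\cap[0,1]$, call $n$ an \textsl{$(\eps,Y)$-time} if $\dist(T^jy,\Z)>\eps\beta^{j-n}$ for all $y\in Y$ and $1\le j\le n$. At such a time, $T^n$ is affine on the $\eps\beta^{-n}$-neighbourhood of each $y\in Y$ in $[0,1]$. At an $(\eps,\{0,1\})$-time define the \textsl{critical state}
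\[
s(n,\eps)=\bigl((T^n0-\eps/2,\,T^n0+\eps/2),\ \kappa_n\bigr),\qquad\kappa_n=T^n1-T^n0.
\]
It is a lattice state of radius at most $Cn$.

\begin{lemma}\label{lem:param}
If Theorem \ref{thm:main} fails, then there is $\alpha\notin H\cup\Q(\beta)$ with the following properties.
\begin{itemize}
\item[(P1)] The map $T_\alpha$ does not have matching, and the orbit of $0$ is dense.
\item[(P2)] For every finite $Y\subset\Q(\beta)\cap[0,1]$, there is $\eps>0$ with infinitely many $(\eps,Y)$-times.
\item[(P3)] For every $\eps$, the probability that the chain started at $s(n,\eps)$ merges by time $\beta^{n/2}$ tends to zero as $n\to\infty$ along $(\eps,\{0,1\})$-times.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that (P2) holds almost everywhere. Fix $y$ and $\alpha_0\notin\Q(\beta)$. The function $\phi_j(\alpha)=T_\alpha^jy$ is piecewise affine with slope $(\beta^j-1)/(\beta-1)$. Let $N_j$ be the number of intervals into which a small neighbourhood of $\alpha_0$ is divided by the discontinuities of $\phi_1,\dots,\phi_j$. Fix $k$ with $\beta^k>2$. A new discontinuity in the next $k$ steps requires $\phi_j(\alpha)$ to equal one of finitely many decreasing affine functions of $\alpha$ with coefficients in $\Q(\beta)$. These functions take distinct values at $\alpha_0$, so on a small neighbourhood their ranges are a positive distance apart. Hence $N_{j+k}\le2N_j+C\beta^j$, and $N_j\le C\beta^j$.

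In this neighbourhood, the set where $\dist(\phi_j,\Z)\le\eta$ therefore has measure at most $C\eta$. So for each $n$, the set of $\alpha$ for which $n$ is not an $(\eps,Y)$-time has measure at most $C_Y\eps$. By Fatou's lemma, the same bound holds for the set of $\alpha$ with only finitely many $(\eps,Y)$-times. Letting $\eps\to0$ proves the claim.

Now let $n$ be an $(\eps,\{0,1\})$-time for $\alpha$. For $x$ in the interval of $s(n,\eps)$, put $\eta=\beta^{-n}(x-T^n0)$ and $\alpha_x=\alpha+(\beta-1)\eta$. Then $T_{\alpha_x}^n0=x-\eta$ and $T_{\alpha_x}^n1=x+\kappa_n-\eta$. Moreover, $T_{\alpha_x}(v-\eta)=Tv-\eta$ whenever $v$ and $Tv$ are further than $|\eta|$ from $\Z$. By the bound on the densities of $x_j$ and $y_j$, we have
\[
T_{\alpha_x}^{n+j}0=x_j-\eta,\qquad T_{\alpha_x}^{n+j}1=y_j-\eta\qquad(0\le j\le\beta^{n/2})
\]
outside an event of probability at most $C\beta^{-n/2}/\eps$. The parameter $\alpha_x$ is uniform on an interval centred at $\alpha$ whose length tends to zero. Hence (P3) holds at every density point $\alpha\notin H\cup\Q(\beta)$ of the non-matching set.

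Finally, let $U$ be a rational interval. By \eqref{eq:mix}, for a fixed large $j$, the point $x_j$ lies in the middle half of $U$ with probability at least $c|U|$. So if (P2) holds, then $\alpha$ is not a density point of the set of parameters for which the orbit of $0$ avoids $U$. Lebesgue's density theorem completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Assume that the theorem fails, and fix $\alpha$ as in Lemma \ref{lem:param}. All statements in this section concern this parameter. We will show that the chain merges in polynomial time with probability bounded below, contradicting (P3).

\subsection{Flat states}\label{sec:flat}

For a unit vector $\mathbf e\in\CC$, call $(J,t)$ \textsl{$\mathbf e$-flat} if $\langle\mathbf e,F(x)-F(x+t)\rangle$ is affine on $J$. Call it \textsl{flat} if this holds for some $\mathbf e$. Flatness passes to limits. By \eqref{eq:F}, the descendants at time $n$ of an $\mathbf e$-flat state are $\lambda^n\mathbf e$-flat.

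\begin{lemma}\label{lem:finite}
For each $\eps>0$, only finitely many $t$ occur in flat states $(J,t)$ with $|J|\ge\eps$.
\end{lemma}

\begin{proof}
We first show that $\langle\mathbf e,F\rangle$ is not a polynomial of degree at most two on any interval. Otherwise, \eqref{eq:F} and the covering property show that $\langle\lambda^n\mathbf e,F\rangle$ is piecewise quadratic on $[0,1]$, with finitely many pieces, for all large $n$. Using two consecutive $n$, so is $F$. Since $|F''|=\beta|F''\circ T|$ almost everywhere, $F$ is piecewise affine. By Lemma \ref{lem:cover} and \eqref{eq:F}, $F'$ is constant on some interval longer than $1/\beta$. But $\lambda F'=a-\bar a+F'\circ T$ gives $F'(x+1/\beta)-F'(x)=1/\lambda$ almost everywhere, a contradiction.

Suppose now that the lemma fails. Then there are $\mathbf e_i$-flat states $(J,t_i)$ with a common $J$ and distinct $t_i$, such that $(t_i)$ and $(\mathbf e_i)$ converge. Fix $\eta<\delta/3$, and choose $n_i\to\infty$ so that $w_i=\beta^{n_i}(t_{i+1}-t_i)$ satisfies $\eta/\beta\le|w_i|\le\eta$. Let $(K_i,v_i)$ be the middle third of a long descendant of $(J,t_i)$ at time $n_i$. It is $\lambda^{n_i}\mathbf e_i$-flat. The state $(K_i,v_i+w_i)$ is part of a descendant of $(J,t_{i+1})$, so it is $\lambda^{n_i}\mathbf e_{i+1}$-flat.

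Pass to a limit and subtract. This gives a flat state $(K,w)$ with $|K|\ge\delta/3$ and $0<|w|\le\eta$. Thus some $\langle\mathbf e,F\rangle$ agrees with a polynomial of degree at most two along a progression of step $|w|$ running through $K$. Letting $\eta\to0$ along a subsequence contradicts the first paragraph.
\end{proof}

Let $Z$ be the finite set of second coordinates of long flat states. It contains $0$.

\begin{lemma}\label{lem:trap}
No flat state is separated. In particular, $Z\subset R$.
\end{lemma}

\begin{proof}
Call a pair $(x,y)$ \textsl{trapped} if it lies in a separated state which is $\mathbf e$-flat for every $\mathbf e$. Call it \textsl{half-trapped} if it is an endpoint of a flat separated state. Iterates of a trapped pair are trapped, provided that neither coordinate is a cut.

\step{Step 1. If $u,v\in\Q(\beta)$ and $(u,v)$ is half-trapped, then $(T^nu,T^nv)$ is trapped for all large $n$.}
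Say that $(u,v)$ is the left endpoint of a separated $\mathbf e$-flat state; the other case is symmetric. At all large $(\eps,\{u,v\})$-times $n$, the state $((T^nu,T^nu+\eps),T^nv-T^nu)$ is separated and $\lambda^n\mathbf e$-flat. The points $T^nu$ are distinct. By (P2) and Lemma \ref{lem:finite}, three of these states have the same second coordinate and have left endpoints less than $\eps$ apart. The largest of these endpoints lies in the other two states, whose directions of flatness are linearly independent. The corresponding pair is therefore trapped.

\step{Step 2. If there is a flat separated state, then $(T^n0,T^n1)$ is trapped for all large $n$.}
Let $(J,t)$ be such a state. Along some path of the chain, $t_n$ takes a value in $Z$ twice, so $t\in\Q(\beta)$. Take a cut $x\in J$, of level $k$ say. The point $x+t$ is not a cut, since otherwise it would have level $k$ and the points just to the right of $x$ and $x+t$ would merge. So with $v=T^k(x+t)\in\Q(\beta)$, both $(0,v)$ and $(1,v)$ are half-trapped.

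By Step 1 and subtraction, $(T^n0,T^n1)$ eventually lies in a state which is flat in every direction. Hence the same holds for the whole of $s(n,\eps)$ at all large $(\eps,\{0,1\})$-times. By (P2) and Lemma \ref{lem:finite}, there is a sequence of such times along which $\kappa_n=d$ is constant and $T^n0$ converges to some $\bar x$. By (P3), the state $((\bar x-\eps/4,\bar x+\eps/4),d)$ is separated. This proves the claim.

\step{Step 3. Conclusion.}
A \textsl{clique} is a set $\{v_1,\dots,v_K\}$ with differences in $R$, all of whose pairs of distinct points are trapped. If there is a flat separated state, then Step 2 gives a clique with $K=2$. Given a clique, translate it slightly so that $v_1$ is a cut, of level $k$ say. As in Step 2, no other $v_i$ is a cut, and $(0,T^kv_i)$ and $(1,T^kv_i)$ are half-trapped, with $T^kv_i\in R$. By Steps 1 and 2, a large iterate of $\{0,1,T^kv_2,\dots,T^kv_K\}$ is a clique with $K+1$ elements. So there are cliques of every size.

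On the other hand, translate a clique by a small, uniformly distributed amount. For large $n$ and each $i\ge2$, we have $T^nv_i-T^nv_1\in Z$ with probability at least $1/2$. These differences are almost surely distinct. Hence $K-1\le2\#Z$, a contradiction.
\end{proof}

\subsection{Non-degenerate moves}

Long states form a compact space, parametrised by $t$ and the endpoints of $J$. For every compact set of long states containing no flat state, there are $L$ and $c$ such that
\begin{equation}\label{eq:ell}
\E|\langle\mathbf e,X_L-X_0\rangle|\ge c\qquad\text{for all unit vectors $\mathbf e$.}
\end{equation}
Indeed, by compactness, $\langle\mathbf e,F(x)-F(x+t)\rangle$ deviates from its chord over $J$ by an amount bounded below. For large $L$, so does its linear interpolation at the endpoints of the intervals $I_L$. The left side of \eqref{eq:ell} is $|J|^{-1}$ times the total variation of the difference between this interpolation and the chord.

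Near a flat state the martingale may hardly move for a long time, so we let the number of steps vary. Put $k(t)=\max\{0,-\log_\beta\dist(t,Z)\}\in[0,\infty]$.

\begin{lemma}\label{lem:move}
Let $s=(J,t)$ be long, and suppose that $t\notin Z$ or that $s$ is separated. There are a stopping time $\tau\ge1$, with $s_\tau$ long, and a random integer $\nu\ge1$ with the following properties, the constants being independent of $s$.
\begin{enumerate}
\item $\E(X_\tau-X_0)=0$, and $\E|\langle\mathbf e,X_\tau-X_0\rangle|\ge c_0$ for all unit vectors $\mathbf e$.
\item $\PP(\nu>j)\le Ce^{-cj}$ and $\tau\le\nu+k(t)$. At most $\nu$ of $b_0,\dots,b_{\tau-1}$ are non-zero, and so $|X_\tau-X_0|\le C\nu$.
\item For each $n\le\tau$ there is $j\in[n-\nu,n]$ such that $s$ has a descendant at time $j$ with second coordinate $t_j$ and length at least $c$.
\end{enumerate}
\end{lemma}

We call the passage from $s$ to $s_\tau$ a \textsl{move}.

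\begin{proof}
By Lemma \ref{lem:trap}, each long flat state $(\tilde J,\tilde t)$ has a descendant with second coordinate zero at some time $n_1\ge1$. Following the same digits, each nearby state $(J,t)$ has a \textsl{special} descendant at time $n_1$, with second coordinate $\beta^{n_1}(t-\tilde t)$ and length bounded below. Cover the long flat states by finitely many such neighbourhoods, each containing flat states with only one second coordinate. Then $n_1\le C$, and the special descendants have length at least some $c_1>0$.

Choose $\delta_1>0$ so small that $C\delta_1/c_1\le1/4$ in \eqref{eq:coast} below and $Z\cap[-\delta_1,\delta_1]=\{0\}$. For a special descendant with second coordinate $v\ne0$, define $n_2$ by $\delta_1/\beta<\beta^{n_2}|v|\le\delta_1$. Shrink the neighbourhoods in the $t$ direction so that always $\vartheta^{n_2}\le c_1$, and let $\mathcal O$ be their union. Choose $L$ so that \eqref{eq:ell} holds for all long states outside $\mathcal O$ and for all long states with $\delta_1/\beta\le|t|\le\delta_1$.

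If $s\notin\mathcal O$, run the chain for $L$ steps. If $s\in\mathcal O$, run it for $n_1$ steps and, if it is then at the special descendant, for $n_2+L$ further steps. The hypothesis on $s$ ensures that $v\neq0$, and we have $n_2\le k(t)$. In every case, continue until the state is long. This defines $\tau$. By \eqref{eq:growth}, the final waiting time has uniformly exponential tails.

Suppose that the special descendant is reached. Let $n_3\le n_2$ be maximal with $b_j=0$ for $n_1\le j<n_1+n_3$. If $n_3=j<n_2$, then $x_{n_1+j}$ is within $\beta^j|v|$ of a cut of level one. So, conditionally on reaching the special descendant,
\begin{equation}\label{eq:coast}
\PP(n_2-n_3>i)\le C\delta_1\beta^{-i}/c_1\qquad(i\ge0).
\end{equation}
Put $\nu=\tau-n_3$, with $n_3=0$ in the other cases. This proves (2).

With conditional probability at least $3/4$ we have $n_3=n_2$. By \eqref{eq:growth}, for each $j\le n_2$ there is therefore a descendant at time $n_1+j$ with second coordinate $\beta^jv$ and length at least $c$. Together with $s$ itself, these give (3).

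Finally, if $s\in\mathcal O$, then with probability at least $c$ the state at time $n_1+n_2$ is long and has $\delta_1/\beta\le|t_{n_1+n_2}|\le\delta_1$, and the move continues for at least $L$ steps. So (1) follows from \eqref{eq:ell} and optional stopping.
\end{proof}

\subsection{A central limit theorem}\label{sec:clt}

We use the following form of the martingale central limit theorem \cite[Theorem 3.2]{HH}. Suppose that, in a real martingale difference array, the largest term of a row tends to zero in $L^2$ and the sum of squares tends in probability to a constant $v$. Then the row sums converge in law to a centred Gaussian of variance $v$.

\begin{proposition}\label{prop:clt}
We have $\sigma>0$. Consider any sequence of regular states with radii $r\to\infty$, and integers $N$ with $\exp\sqrt{\log r}\le N\le r^2/\log r$.
\begin{enumerate}
\item The average over $n<N$ of the laws of $(x_n,y_n)$ converges weakly to $\mu\times\mu$.
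\item The variable $(\zeta_N-\zeta_0)/\sqrt N$ converges in law, and with all moments, to the rotation invariant Gaussian on $\CC$ with second absolute moment $2\sigma^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau_0$ be the first time at which the chain is long, so that $\E\tau_0=O(\log r)$. Let $\tau_1<\tau_2<\cdots$ be the ends of successive moves. Stop at the first index $i_*$ for which $\tau_{i_*}\ge N$ or $t_{\tau_{i_*}}\in Z$. By \eqref{eq:moment}, $\PP(\tau_{i_*}<N)=o(1)$. There are at most $N$ moves, each with bounded second moment. With \eqref{eq:moment}, this gives $\E|M_{\tau_0}-M_0|+\E|M_{\tau_{i_*}}-M_0|\le C\sqrt N$.

\step{Step 1. If $E$ is a finite union of intervals of length at least $1/N$, then}
\begin{equation}\label{eq:abp}
\E\,\#\{i<i_*:t_{\tau_i}\in E\}\le CN|E|^{1/4}.
\end{equation}
We may assume $|E|\le1$. Put $\rho=|E|^{-1/8}$. By \eqref{eq:moment}, the times with $|\zeta_n-\zeta_0|>\rho\sqrt N$ contribute at most $CN\rho^{-2}$. At long states $|M_n-\zeta_n|\le C$. So by \eqref{eq:count} there are deterministic finite sets $\Gamma_n\subset\CC$, for $n<N$, of total cardinality $\Gamma\le C|E|\rho^2N^2$, such that $\dist(M_n,\Gamma_n)\le c_0/4$ at every remaining time $n=\tau_i$ counted in \eqref{eq:abp}.

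Let $\mathcal K_N$ be the set of affine functions $f(z)=q+\langle p,z-M_0\rangle$ with $|p|\le P$ and $|q|\le P\sqrt N$. It is a convex body in $\RR^3$. Choose $P$ so that its volume is $2\Gamma$; then $P\sqrt N\le(\Gamma N)^{1/3}\le CN|E|^{1/4}$. For $n=N-1,\dots,0$, and for each $z\in\Gamma_n$ in turn, remove from the current body a cap $\{f:f(z)>\text{constant}\}$ of volume one. Let $\mathcal K_n$ be what remains after treating $\Gamma_n$. Set $U_n=\max_{f\in\mathcal K_n}f$, and $U_n=U_N$ for $n>N$. These functions are convex and increase with $n$. Hence $U_{\tau_i}(M_{\tau_i})$ is a submartingale, and its total expected increase is at most $CP\sqrt N$.

It remains to show that its conditional expected increment $g$ is at least $c$ whenever $\tau_i=n$ and $|M_n-z|\le c_0/4$ for some $z\in\Gamma_n$. Let $f_0\in\mathcal K_n$ attain $U_n(M_n)$, and let $f$ be any element of the cap removed for $z$. Write $(f-f_0)(M_n+\xi)=q+\langle p,\xi\rangle$. Since $f(z)\ge f_0(z)$, we have $q\ge-c_0|p|/4$. Both $f$ and $f_0$ lie in $\mathcal K_{n+1}$, so Lemma \ref{lem:move}(1) gives
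\[
g\ge\E\bigl[(q+\langle p,M_{\tau_{i+1}}-M_n\rangle)^+\bigm|I_n\bigr]\ge\max\{q,\,c_0|p|/4\}.
\]
Thus $|q|\le g$ and $|p|\le4g/c_0$ throughout a set of volume one. This forces $g\ge c$, and proves \eqref{eq:abp}.

\step{Step 2. Proof of \textup{(1)}.}
By \eqref{eq:abp}, the expected number of $i<i_*$ with $k(t_{\tau_i})\ge k$ is at most $CN(\beta^{-k}+1/N)^{1/4}$. Since $Z\subset R$ and the radius is at most $Cr^2$ up to time $N$, \eqref{eq:norm} gives $k(t_{\tau_i})\le C\log r$. By Lemma \ref{lem:move}(2), the expected time spent in moves of duration greater than $K$ is at most
\[
CN\Bigl(e^{-cK}+\sum_{K/2-1\le k\le C\log r}(k+1)(\beta^{-k}+1/N)^{1/4}\Bigr)\le N\bigl(Ce^{-cK}+o(1)\bigr).
\]
Let $E$ be a fixed finite union of open intervals. If $t_n\in E$ during a move of duration at most $K$, then that move starts with its second coordinate in a fixed finite union of intervals of measure at most $C^K|E|$. By \eqref{eq:abp}, every weak limit $\mathfrak p$ of the averaged laws satisfies
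\[
\mathfrak p\{y-x\in E\}\le Ce^{-cK}+C_K|E|^{1/4}\qquad\text{for every $K$.}
\]
So the law of $y-x$ under $\mathfrak p$ is absolutely continuous.

Given $s_n$, the point $x_n$ is uniform on $J_n$. Hence, for every $\eta>0$ and apart from a mass $C\eta$, the measure $\mathfrak p$ is dominated in the coordinates $(x,y-x)$ by $\eta^{-1}$ times the product of Lebesgue measure and this law. Thus $\mathfrak p$ is absolutely continuous. It gives no mass to the discontinuities of $T\times T$, so it is invariant, and $\mathfrak p=\mu\times\mu$.

\step{Step 3. Proof of \textup{(2)}.}
Let $\varphi$ be a step function on the square with $\int\varphi\,d(\mu\times\mu)=0$, and let $|\omega|=1$. By (1), for each $K$,
\[
\E\Bigl|\frac1N\sum_{n<N}\omega^n\varphi(x_n,y_n)\Bigr|\le\int\Bigl|\frac1K\sum_{j<K}\omega^j\varphi\circ(T\times T)^j\Bigr|\,d(\mu\times\mu)+o(1).
\]
By mixing, the left side therefore tends to zero. Multiplying $\omega$ by roots of unity, we may restrict $n$ to the multiples of a fixed $L$. The martingale differences
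\[
\Delta_i=M_{(i+1)L}-M_{iL}=\lambda^{-iL}\bigl(S_L(x_{iL})-S_L(y_{iL})\bigr)+O(\ell_{iL}+\ell_{(i+1)L}),\qquad0\le i<N/L,
\]
consequently satisfy, in $L^1$,
\[
\frac1N\sum_i|\Delta_i|^2=2\sigma^2+O(L^{-1/2})+o(1),\qquad\frac1N\sum_i\Delta_i^2=O(L^{-1/2})+o(1).
\]
Also $\sum_i\E|\Delta_i|^4=o(N^2)$. Let $L\to\infty$ sufficiently slowly, and apply the martingale central limit theorem to each real projection. With \eqref{eq:moment}, this gives (2), possibly with $\sigma=0$.

By (1), there is $\eta>0$ such that, on average, the state is long with $\dist(t_n,Z)\ge\eta$ for at least half of the times $n<N$. Then \eqref{eq:ell} and the orthogonality of martingale increments give $\E|M_N-M_0|^2\ge cN$. Hence $\sigma>0$.
\end{proof}

\subsection{Meeting of typical segments}\label{sec:meet}

Two states \textsl{meet} if, for some $n$, their images under $(T\times T)^n$ share a segment of positive length. They then do so for all larger $n$.

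\begin{proposition}\label{prop:meet}
Let $I,\tilde I\subset(0,1)$ be open intervals and let $D\in R$. For almost every $t$ such that $(I,t)$ and $(\tilde I,t+D)$ are states, these states meet.
\end{proposition}

\begin{proof}
Call a state \textsl{pure} if any two of its subsegments meet. Call a point of the square pure if it lies in a pure state.

\step{Step 1. Almost every point is pure.}
Let $A_n(s)$ be the total length of the set $(T\times T)^ns$. Two possible values of $t_n$ differ by some $d\in R$ with $|d|,|d'|\le C$ and $|d^*|\le Cn$. Hence $A_n(s)\le Cn^2$. Along the chain, $A_{n-j}(s_j)$ is non-increasing in $j$ and ends at $|J_n|$.

Call $j$ an \textsl{opportunity} if $s_j$ contains two subsegments of length $1/k$ which do not meet. For one of these, the value of $A_{n-j}$ is at most $A_{n-j}(s_j)/2$. Choose $L$ with $\beta^L\ge4k$. At an opportunity $j\le n-L$, we then have $A_{n-j-L}(s_{j+L})\le A_{n-j}(s_j)/2$ with conditional probability at least $1/(2k)$.

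Choose $(x_0,y_0)$ uniformly in the square, and let $s$ be the maximal state through it. Summing the decrements of $\log A_{n-j}(s_j)$ shows that the expected number of opportunities before time $n$ is at most $C_k\log n$.

Suppose that the set of non-pure points has area $v>0$. Let $\eps$ be small and then $k$ large. The points $(x,y)$ for which $((x-\eps,x+\eps),y-x)$ is a state containing two non-meeting subsegments of length $1/k$ form a set of area at least $v/2$. For large $j$, the density of $(x_j,y_j)$ is at least $c$. By \eqref{eq:growth}, the probability that $x_j$ is within $\eps$ of an endpoint of $J_j$ is at most $C\eps$. So every large $j$ is an opportunity with probability at least $cv/2-C\eps>0$. This is a contradiction.

\step{Step 2. Translation by $R$.}
For pure points, write $p\approx\tilde p$ if pure states through them meet. By purity, this does not depend on the choice of states and is an equivalence relation. Away from cuts, $p\approx\tilde p$ holds if and only if it holds for their images under $T\times T$. For $D\in R$, let $\mathcal N(D)$ be the set of $(x,y)$ such that $(x,y)$ and $(x,y+D)$ are pure but not equivalent. We show that this set is null.

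Suppose that $(x,y)$ and $(x,y+\beta^{-n-1})$ are midpoints of pure states of length $\eps$, and that $n\ge n(\eps)$. By Lemma \ref{lem:branch}, $T^n$ maps a subinterval of $(y-\eps/2,y+\eps/2)$ affinely onto $U_1$. As $|U_1|>1/\beta$, this subinterval contains an interval of points $v$ with $T^{n+1}v=T^{n+1}(v+\beta^{-n-1})$. So the two states meet. Step 1 now gives $|\mathcal N(\beta^{-n})|\to0$. Every $D\in R$ is a finite sum of terms $\pm\beta^i$, so by transitivity $|\mathcal N(\beta^{-n}D)|\to0$.

Let $v$ be the area of the part of $\mathcal N(D)$ where $x,y,y+D\in U_1$. Pull this part back by all pairs of the inverse branches given by Lemma \ref{lem:branch}. This gives $|\mathcal N(\beta^{-n}D)|\ge c^2v$ for large $n$, so $v=0$. Any three points $x,y,y+D$ have $T$-preimages in $U_1$, and the last two preimages differ by an element of $R$. Hence $|\mathcal N(D)|=0$ for all $D\in R$.

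By symmetry, the same holds for horizontal translations. Choose $g\in R$ such that $I+g$ intersects $\tilde I$. For almost every relevant $(x,t)$ we have $(x,x+t)\approx(x+g,x+g+t+D)$, and Fubini's theorem finishes the proof.
\end{proof}

\subsection{Absence of separated states}\label{sec:sep}

\begin{proposition}\label{prop:sep}
No state $(J,d)$ with $d\in R$ is separated.
\end{proposition}

\begin{proof}
Suppose otherwise. Passing to a descendant gives a long separated lattice state.

\step{Step 1. For each $z\in\CC$ there is a separated lattice state $(J,d)$ with $|J|\ge c$ and $|d^*-z|\le C$.}
By Lemma \ref{lem:move}(1) and (2), for every direction $\mathbf e$, a move from a long separated state has an outcome with $\nu\le C$ and $\langle\mathbf e,X_\tau-X_0\rangle\ge c$. Choose such outcomes repeatedly, always directing $M$ towards $z$. Each move displaces $M$ by at most $C$, and decreases $|M-z|^2$ by at least one when $|M-z|$ exceeds a constant. Along the resulting path, $|\zeta_n-z|\le C$ for all large $n$. By Lemma \ref{lem:move}(3), followed by at most $C$ steps, for every large $n$ there is a separated lattice state $(J,d)$ with $|J|\ge c$ and $|\lambda^{-n}d^*-z|\le C$. Take $n$ with $\lambda^n$ sufficiently close to $1$.

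\step{Step 2. Let $p(d)$ be the measure of the set of $x\in J(d)$ with $T^nx=T^n(x+d)$ for some $n$. Then $\sum_{d\in\Lambda}p(d)<\infty$.}
By Step 1, there is a finite family of triples $(I,\tilde I,D)$ with the following property. Every long lattice state $(J,d)$ admits a triple such that $I\subset J$ and $(\tilde I,d+D)$ is a separated state. For each triple, consider the $t$ for which $(I,t)$ and $(\tilde I,t+D)$ are states whose images at time $k$ share a segment longer than $1/k$. This is a relatively open condition on a compact interval of $t$. So by Proposition \ref{prop:meet} there is a finite union $E$ of intervals, with $(\mu\times\mu)\{y-x\in E\}<1/5$, outside which all these pairs of states meet within bounded time, in a segment of length at least $c$. Consequently, a long lattice state with $d\notin E$ becomes separated within $C$ steps with probability at least $c$.

Start from a regular state with radius in $[r/2,2r]$, where $r$ is large, and let $N=\lceil\sqrt r\rceil$. By Proposition \ref{prop:clt}(1), there is $n\in[N/2,N)$ with $\PP(t_n\in E)\le1/2$. So $s_{2N}$ is separated with probability at least $c$. It is regular with probability $1-O(r^{-20})$. Starting from $(J(d),d)$ with $|d^*|=r$, we can repeat this $\lceil\log^2r\rceil$ times without the radius leaving $[r/2,2r]$. Thus $p(d)\le Cr^{-3}$, which is summable by \eqref{eq:count}.

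\step{Step 3. The natural extension contains a rectangle.}
Let $\Sigma=(-B,B)$ and $Q=[0,1)\times\Sigma$. Define $\Theta\colon Q\to Q$ by $\Theta(x,\omega)=(Tx,\omega/\beta-a(x))$. Each branch of $\Theta$ preserves area. By Galois conjugation, two points have the same image under $\Theta^n$ exactly when they are of the form $(x,\omega)$ and $(x+d,\omega+d')$, with $d\in\Lambda$ and $T^nx=T^n(x+d)$. So the multiplicity function of $\Theta^n$ has integral $2B$, and its square has integral at most $2B\sum p(d)$. By the Cauchy--Schwarz inequality,
\[
\mathcal X=\bigcap_n\Theta^nQ
\]
has positive area. Since $\Theta$ is finite-to-one, $\Theta\mathcal X=\mathcal X$. Hence $\Theta$ is an area preserving bijection of $\mathcal X$ modulo null sets. By the uniqueness of $\mu$, the fibre of $\mathcal X$ over almost every $x$ has length $|\mathcal X|h(x)\ge c$.

A \textsl{cluster} consists of an open interval $U$, a time $n_0$ and a finite set $\mathcal D\subset\Lambda$ containing $0$, subject to two conditions. The intervals $U+d$, for $d\in\mathcal D$, are disjoint and each lies in a piece of $T^{n_0}$. Moreover, $T^{n_0}(x+d)=T^{n_0}x$ on $U$ for each $d\in\mathcal D$. The parts of $\mathcal X$ over these intervals have total area at least $c|U|\,\#\mathcal D$, and $\Theta^{n_0}$ maps them into one rectangle of area $6B|U|$. So $\#\mathcal D\le C$.

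Fix a cluster with $\#\mathcal D$ maximal. Let $U^\circ$ consist of those $x\in U$ for which $x+R$ contains neither $0$ nor a cut. By maximality, if $x\in U^\circ$, $d\in\Lambda$, and the orbits of $x$ and $x+d$ ever merge, then $d\in\mathcal D$. We claim that $\Theta$ is injective on
\[
V=\bigcup_{n\ge n_0}\Theta^n(U^\circ\times\Sigma).
\]
Let $q,\tilde q\in U^\circ\times\Sigma$ and $n_0\le n\le k$, and suppose that $\Theta^{n+1}q=\Theta^{k+1}\tilde q$. Then $q$ and $\Theta^{k-n}\tilde q$ differ by $(d,d')$ with $d\in\mathcal D$. They therefore have the same image under $\Theta^{n_0}$, and $\Theta^nq=\Theta^k\tilde q$. This proves the claim.

Now $\Theta^jV\subset V$ and $|\Theta^jV|=|V|$ for all $j$, so $V\subset\mathcal X$ modulo a null set. In particular, $\mathcal X$ contains almost all of the open rectangle $W_1\times W_2=\Theta^{n_0}(U\times\Sigma)$.

\step{Step 4. The orbit of $0$ produces a jump inside this rectangle.}
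By (P1), $T^k0\in U$ for some $k\ge1$. Put $n=k+n_0$. Then $\Theta^n(\{0\}\times\Sigma)=\{T^n0\}\times W$, where $T^n0\in W_1$ and $\overline W\subset W_2$. Take a Lipschitz function $\varphi$ supported in $W_2$ and equal to one on $W$. Write $\Theta^j(v,0)=(T^jv,\omega_j(v))$, and define the step function
\[
\Phi_j(x)=\beta^{-j}\sum_{T^jv=x}\varphi(\omega_j(v)).
\]
For almost every $x\in W_1$, the invariance of area on $\mathcal X$ gives
\[
\int\varphi\,d\omega=\int\varphi(\omega)1_{\mathcal X}(x,\omega)\,d\omega=|\mathcal X|\beta^{-j}\sum_{T^jv=x}h(v)\varphi(\omega_j(v))+O(\beta^{-j}).
\]
By \eqref{eq:mix} we may replace $h$ by $\mathcal L^j1$, so the right side is $|\mathcal X|\Phi_{2j}(x)+O(\beta^{-j}+\vartheta^j)$. Hence the jump of $\Phi_{2j}$ at $T^n0$ tends to zero as $j\to\infty$.

There is no matching, so $T^n0$ is not on the orbit of $1$. Thus no piece of $T^{2j}$ on $(0,1)$ has an image ending at $T^n0$. The pieces whose images begin there are those which begin at a cut of level $2j-n$. There are at least $c\beta^{2j-n}$ of them, since $\mathcal L^{2j-n}1\ge c$ near $0$. On each of them $\varphi\circ\omega_{2j}=1$. So the jump is at least $c\beta^{-n}$ for all large $j$, a contradiction.
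\end{proof}

\begin{corollary}\label{cor:reach}
For every $C_1$ there is $C$ with the following property. Let $\rho\ge2$, and let $(J,d)$ be a state with $d\in R$, $|J|\ge1/C_1$, $|d'|\le C_1$ and $|d^*|\le\rho$. Then the chain merges by time $C\rho^{5/2}$ with probability at least $\exp(-C(\log\rho)^{3/2})$.
\end{corollary}

\begin{proof}
After a bounded time, the chain is at a long lattice state with probability at least $1/2$. From a long lattice state of large radius $r$, run $\lfloor r^2/\log r\rfloor$ steps. By Proposition \ref{prop:clt}(2), with probability at least $1/4$ the new state is long and its radius is at most $r-cr/\sqrt{\log r}$. After at most $C(\log\rho)^{3/2}$ such successes the radius is bounded. Each long lattice state of bounded radius contains one of finitely many fixed lattice states, and Proposition \ref{prop:sep} applies to these.
\end{proof}

\subsection{Coupling}\label{sec:coup}

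The failure of isotropy over $m$ steps from a lattice state $s$ is measured by the complex number
\[
G_m(s)=m^{-1}\,\E(\zeta_m-\zeta_0)^2.
\]

\begin{lemma}\label{lem:coup}
Let $s=(J,d)$ and $\tilde s=(\tilde J,\tilde d)$ be regular states with radii in $[m^{1/2+\gamma/2},m]$ and with $|d^*-\tilde d^*|\le m^{1/2-\gamma/2}$. Then $|G_m(s)-G_m(\tilde s)|\le Cm^{-c}$.
\end{lemma}

\begin{proof}
Let $m$ be large, and put $n=\lfloor m^{1-\gamma/2}\rfloor$. The increment $\zeta_m-\zeta_n$ is a function of $(x_n,y_n)$. By \eqref{eq:moment}, it has $L^4$ norm $O(\sqrt m)$, while $\|\zeta_n-\zeta_0\|_2=O(\sqrt n)$. It therefore suffices to couple the two processes so that their values of $(x_n,y_n)$ agree with probability $1-O(m^{-c})$.

We do this in stages. Let $\rho$ be the current value of $|d^*-\tilde d^*|$, and put $\rho_0=\exp\sqrt{\log m}$. We stop with success when the two states coincide. We stop with failure if a state is not regular, if a radius has left $[m^{1/2+\gamma/2}/2,2m]$, or if the next stage would end after time $n$. In each stage, each process selects a cell of a finite partition of its current interval, with probability proportional to length. So each process keeps its original law.

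\step{Stages with $\rho\ge\rho_0$.}
Run $N=\lceil A\rho^2\rceil$ steps, where $A$ is a large constant. Proposition \ref{prop:clt} applies to both states. Two translates of the limiting Gaussian whose centres are at most $A^{-1/2}$ apart can be coupled maximally, and the expected square root of their distance is then at most $CA^{-1/2}$. So the chains can be coupled in such a way that the new distance $\rho_{\rm new}$ satisfies
\[
\E\rho_{\rm new}^{1/2}\le(CA^{-1/2}+o(1))N^{1/4}\le\tfrac12\rho^{1/2}.
\]

\step{Stages with $\rho<\rho_0$.}
Run $N=\lceil\rho_0^3\rceil$ steps. We claim that the two laws of $(x_N,y_N)$ have a common part of mass $2q$, where $q=\exp(-C(\log m)^{3/4})$. After $C\log m$ independent steps, both states are long with probability at least $1/2$, and $\rho\le2\rho_0$. Call them $(J,d)$ and $(\tilde J,\tilde d)$ again.

Choose $g$ in a fixed finite subset of $R$ such that $|J\cap(\tilde J-g)|\ge\delta/2$. By Corollary \ref{cor:reach}, this intersection contains an interval $I$ of length at least $c$ on which the orbits of $x$ and $x+g$ merge within bounded time. Now apply the corollary to the state $(I+d,\,g+\tilde d-d)$. It shows that, for a proportion $\exp(-C(\log m)^{3/4})$ of the points $x\in I$, the orbits of $x+d$ and $x+g+\tilde d$ also merge before the stage ends. This proves the claim.

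At the end of the stage, subdivide both intervals along the grid $m^{-5}\Z$. An incomplete cell has probability $O(m^{-5})$. So a maximal coupling makes the subdivided states equal with probability at least $q$. In every case $\rho_{\rm new}\le C\rho_0^3$.

\step{The probability of failure.}
Consider the quantity which equals $\rho^{1/2}+\rho_0^2/q$ until we stop, and zero afterwards. In a stage of planned duration $N$, its conditional expected decrease is at least $cN^{1/4}$. Hence the planned durations $N_i$ satisfy
\[
\E\Bigl(\sum N_i\Bigr)^{1/4}\le\E\sum N_i^{1/4}\le Cm^{1/4-\gamma/4}.
\]
The probability of running out of time is therefore $O(m^{-\gamma/8})$. Each of the at most $m$ stages produces an irregular state with probability $O(m^{-5})$. By \eqref{eq:moment}, a radius leaves the allowed range with probability $O(m^{-\gamma})$.
\end{proof}

\subsection{Summability of the anisotropy}\label{sec:aniso}

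Proposition \ref{prop:clt} gives $G_m=o(1)$ at each radius in the range below. The next result shows that even the sum over all dyadic scales in this range is $o(1)$, although their number is of order $\log m$.

\begin{proposition}\label{prop:aniso}
There are positive continuous functions $\eps_m$ on $\mathcal R_m=[m^{1/2+\gamma},m^{1/2+3\gamma}]$ such that $|G_m(s)|\le\eps_m(r)$ for every regular state $s$ of radius $r\in\mathcal R_m$, and
\[
\eps_m(\tilde r)\le C\eps_m(r)\quad\text{for } r/2\le\tilde r\le2r,\qquad\quad\lim_{m\to\infty}\int_{\mathcal R_m}\eps_m(r)\,\frac{dr}r=0.
\]
\end{proposition}

\begin{proof}
\step{Step 1. Rotational symmetry.}
For $s=(J,d)$, put $g(s)=G_m(s)\,\overline{d^*}/d^*$. Let $s$ and $\tilde s$ be regular, with radii within a bounded distance of $r\in\mathcal R_m$. We claim that
\begin{equation}\label{eq:radial}
g(s)=g(\tilde s)+O(m^{-c}).
\end{equation}
By \eqref{eq:baker}, there is $k\in[m^{1/4},2m^{1/4}]$ with $|\lambda^kd^*-\tilde d^*|\le Cm^{1/2-\gamma}$. The descendant $s_k$ of $s$ has $t_k^*=\lambda^kd^*+O(k)$, and it is regular with probability $1-O(m^{-10})$. Shifting the sum which defines $\zeta_m$ by $k$ terms gives
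\[
G_m(s)=\lambda^{-2k}\,\E G_m(s_k)+O(k/\sqrt m).
\]
Apply Lemma \ref{lem:coup} to $s_k$ and $\tilde s$, and use the trivial bound $|G_m|\le Cm$ when $s_k$ is not regular. This proves \eqref{eq:radial}.

\step{Step 2. Positive definiteness.}
Let $S=m^{-1/2}S_m1_{(0,1)}$, so that $\|S\|_{L^2(\RR)}\le C$. Define
\[
A(t)=\int S(x)S(x+t)\,dx,\qquad K(t)=\operatorname{Re}\int\overline{S(x)}S(x+t)\,dx.
\]
These functions are continuous, bounded by $C$, and vanish outside $(-1,1)$. Their Fourier transforms satisfy
\[
|\widehat A(\xi)|=|\widehat S(\xi)\widehat S(-\xi)|\le\tfrac12\bigl(|\widehat S(\xi)|^2+|\widehat S(-\xi)|^2\bigr)=\widehat K(\xi)=O_m(\xi^{-2}).
\]
Let $d\in\Lambda$ with $m^{1/2+\gamma/4}\le|d^*|\le m$. Expand the squares of $\zeta_m-\zeta_0$ for the state $(J(d),d)$. By \eqref{eq:var} and Proposition \ref{prop:clt}(2), uniformly in such $d$,
\begin{equation}\label{eq:AK}
A(d)=-\tfrac12|J(d)|\,G_m(J(d),d)+O(m^{-c}),\qquad K(d)=o(1).
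\end{equation}

Fix smooth, compactly supported, non-negative functions $\chi$ on $\RR$ and $\Psi$ on $\CC$, with non-negative Fourier transforms. Choose $\chi$ supported in $(-2B,2B)$ and positive on $[-B,B]$. Choose $\Psi$ so that $\widehat\Psi>0$ on the closed unit disc. Apply Poisson summation on the lattice $\{(d,d',d^*)\}$, and project the dual lattice to its last coordinate. This gives a complex measure $\mathfrak m$ and a positive measure $\mathfrak m_+$ on $\CC$, with $|\mathfrak m|\le\mathfrak m_+$, such that for all $z$ and $\rho$
\begin{equation}\label{eq:poisson}
\rho^{-2}\sum_{d\in\Lambda}A(d)\chi(d')\Psi\Bigl(\frac{d^*-z}\rho\Bigr)=\int e^{-2\pi i\langle z,\eta\rangle}\widehat\Psi(\rho\eta)\,d\mathfrak m(\eta).
\end{equation}
The same identity holds with $K$ and $\mathfrak m_+$ in place of $A$ and $\mathfrak m$. Take $z=0$ in it, and use \eqref{eq:count} and \eqref{eq:AK}. We obtain
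\begin{equation}\label{eq:mass}
\int\widehat\Psi(\rho\eta)\,d\mathfrak m_+(\eta)\le C\quad(\rho\ge1),\qquad\quad\mathfrak m_+\{|\eta|\le m^{-1/2-\gamma/2}\}=o(1),
\end{equation}
where the second bound comes from $\rho=m^{1/2+\gamma/2}$.

\step{Step 3. Averaging over circles.}
By the choice of $B$, there is a constant $\rho_1\ge1$ such that
\[
\mathfrak n(z)=\rho_1^{-2}\sum_{d\in\Lambda}|J(d)|\,\chi(d')\Psi\Bigl(\frac{d^*-z}{\rho_1}\Bigr)\ge c\qquad\text{for all } z\in\CC.
\]
Let $s$ be regular of radius $r\in\mathcal R_m$. Take $\rho=\rho_1$ and $z=re^{i\phi}$ in \eqref{eq:poisson}. By \eqref{eq:radial} and \eqref{eq:AK}, the left side is $-\frac12\mathfrak n(z)e^{2i\phi}g(s)+O(m^{-c})$. Multiply by $e^{-2i\phi}$ and average over $\phi$. On the right, the average of the exponentials has the modulus of the Bessel function of order two at $2\pi r|\eta|$. This is at most $Cw(r|\eta|)$, where $w(x)=\min\{x^2,x^{-1/2}\}$. Therefore
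\[
|G_m(s)|\le\eps_m(r):=C\int w(r|\eta|)\,\widehat\Psi(\rho_1\eta)\,d\mathfrak m_+(\eta)+Cm^{-c}.
\]
The doubling property is inherited from $w$. The integral $\int_{\mathcal R_m}w(r|\eta|)\,dr/r$ is bounded for all $\eta$, and is $O(m^{-\gamma/4})$ when $|\eta|>m^{-1/2-\gamma/2}$. The last assertion now follows from \eqref{eq:mass}.
\end{proof}

\subsection{Recurrence and conclusion}\label{sec:end}

\begin{proposition}\label{prop:rec}
From every long lattice state of radius $r$, the chain merges by time $(2+r)^C$ with probability at least $c$.
\end{proposition}

\begin{proof}
Put $\theta=1+\gamma$ and $r_k=\exp(\theta^k)$. Say that a regular state is at \textsl{height} $k$ if $\bigl|\log|M_0|-\theta^k\bigr|\le1$. For large $k$, let $m=\lceil r_k^{1/(1/2+2\gamma)}\rceil$. Since $\gamma\le1/16$, we have $[r_{k-1}/4,4r_{k+1}]\subset\mathcal R_m$.

Consider a regular state with $\varrho=|M_0|\in(r_{k-1},r_{k+1})$. Put
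\[
\xi=(M_m-M_0)/M_0,\qquad Y=1_{\{|\xi|\le1/4\}}\log|1+\xi|.
\]
Then $\E\xi=0$. Proposition \ref{prop:clt} gives $\E|\xi|^2=(2\sigma^2+o(1))m/\varrho^2$, and \eqref{eq:moment} gives $\E|\xi|^3\le Cm^{-\gamma}m/\varrho^2$. Proposition \ref{prop:aniso} gives $|\E\xi^2|\le C(\eps_m(\varrho)+m^{-c})m/\varrho^2$. Absorb the negative powers of $m$ into $\eps_m$, and note that $\sup\eps_m\to0$ by the doubling property. Since $Y=\operatorname{Re}\xi-\frac12\operatorname{Re}\xi^2+O(|\xi|^3)$, we get
\begin{equation}\label{eq:drift}
|\E Y|\le C\eps_m(\varrho)\,m/\varrho^2,\qquad\E Y^2\ge cm/\varrho^2.
\end{equation}
Define $V$ on $[\theta^{k-1}-1,\theta^{k+1}+1]$, up to a constant, by
\[
V'(v)=\exp\Bigl(-C_2\int_{\theta^{k-1}-1}^v\eps_m(e^x)\,dx\Bigr).
\]
For fixed $C_2$, Proposition \ref{prop:aniso} gives $V'=1-o(1)$ uniformly as $k\to\infty$. By Taylor's formula and the doubling property,
\[
V(\log\varrho+Y)-V(\log\varrho)\le V'(\log\varrho)\,Y-cC_2\eps_m(\varrho)Y^2.
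\]
By \eqref{eq:drift}, this has non-positive expectation if $C_2$ is a sufficiently large constant.

Observe the chain at multiples of $m$ until $|M|$ leaves $(r_{k-1},r_{k+1})$. Stop and declare failure if an observed state is not regular, if an increment has $|\xi|>1/4$, or if the time exceeds $r_{k+1}^3$. Until failure, $\log|M|$ evolves by the increments $Y$. By \eqref{eq:drift}, $\E(\varrho e^Y-\varrho)\ge cm/r_{k+1}$, so the expected duration is at most $Cr_{k+1}^2$. By \eqref{eq:growth}, and \eqref{eq:moment} with $p$ large, the probability of failure is at most
\[
C/r_{k+1}+Cr_{k+1}^3\bigl(r_{k-1}^{-20}+C_pm^{-\gamma p}\bigr)\le C/r_k.
\]
Without failure, we end at height $k-1$ or $k+1$. If we start at height $k$, optional stopping for $V$ bounds the probability of ending at height $k+1$ by
\[
\frac{\theta^k-\theta^{k-1}}{\theta^{k+1}-\theta^{k-1}}+o(1)=\frac1{2+\gamma}+o(1).
\]
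This is at most a fixed $p_0<1/2$ for all large $k$.

Repeat the procedure until a fixed large height $k_0$ is reached. Until failure, the successive heights form a nearest neighbour walk which steps up with conditional probability at most $p_0$. Started at $k$, it visits each height at most $C$ times in expectation, makes at most $Ck$ steps in expectation, and reaches $k+j$ with probability at most $(p_0/(1-p_0))^j$. The total probability of failure is at most $C\sum_{i>k_0}1/r_i$, which is less than $1/10$ if $k_0$ is large. So, with probability at least $1/2$, height $k_0$ is reached within time $r_k^C$.

A long lattice state of large radius has $r_k\le|M_0|<r_{k+1}$ for some $k$. One application of the procedure brings it to height $k-1$ or $k+1$ with probability $1-o(1)$. Finally, the states at height $k_0$, and the long lattice states of bounded radius, have bounded radius and length bounded below. By Corollary \ref{cor:reach}, from these the chain merges within bounded time with probability at least $c$.
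\end{proof}

By (P2), there is $\eps>0$ with infinitely many $(\eps,\{0,1\})$-times $n$. The critical state $s(n,\eps)$ has length $\eps$ and radius at most $Cn$. After a number of steps depending only on $\eps$, the chain is long with probability at least $1/2$. By Proposition \ref{prop:rec}, for large $n$ it therefore merges by time $n^C<\beta^{n/2}$ with probability bounded away from zero. This contradicts (P3), and Theorem \ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Al} J. F. Alves, SRB measures for non-hyperbolic systems with multidimensional expansion, \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000).

\bibitem{Ba} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BH} P. Baxendale and T. E. Harris, Isotropic stochastic flows, \emph{Ann. Probab.} 14 (1986).

\bibitem{Bo} D. W. Boyd, On the beta expansion for Salem numbers of degree 6, \emph{Math. Comp.} 65 (1996).

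\bibitem{BCK} H. Bruin, C. Carminati and C. Kalle, Matching for generalised $\beta$-transformations, \emph{Indag. Math.} 28 (2017).

\bibitem{BK} H. Bruin and G. Keszthelyi, On co-$\sigma$-porosity of the parameters with dense critical orbits for skew tent maps and matching on generalized $\beta$-transformations, arXiv:2106.04711.

\bibitem{CD} N. Chernov and D. Dolgopyat, Brownian Brownian motion I, \emph{Mem. Amer. Math. Soc.} 198 (2009).

\bibitem{CKK} K. Culik, J. Karhum\"aki and J. Kari, A note on synchronized automata and road coloring problem, \emph{Internat. J. Found. Comput. Sci.} 13 (2002).

\bibitem{DH} K. Dajani and Y. Huang, Approximation properties of the intermediate $\beta$-expansions, arXiv:2409.14428.

\bibitem{DGR} J.-D. Deuschel, X. Guo and A. F. Ram\'irez, Quenched invariance principle for random walk in time-dependent balanced random environment, arXiv:1503.01964.

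\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and its Application}, Academic Press, 1980.

\bibitem{HK} F. Hofbauer and G. Keller, Ergodic properties of invariant measures for piecewise monotonic transformations, \emph{Math. Z.} 180 (1982).

\bibitem{La} G. F. Lawler, Weak convergence of a random walk in a random environment, \emph{Comm. Math. Phys.} 87 (1982).

\bibitem{LSSS} B. Li, T. Sahlsten, T. Samuel and W. Steiner, Denseness of intermediate $\beta$-shifts of finite-type, \emph{Proc. Amer. Math. Soc.} 147 (2019); arXiv:1709.08035.

\bibitem{Li} C. Liverani, Decay of correlations for piecewise expanding maps, \emph{J. Stat. Phys.} 78 (1995).

\bibitem{P60} W. Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960).

\bibitem{P64} W. Parry, Representations for real numbers, \emph{Acta Math. Acad. Sci. Hungar.} 15 (1964).

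\bibitem{QSW} B. Quackenbush, T. Samuel and M. West, Periodic intermediate $\beta$-expansions of Pisot numbers, arXiv:2004.13386.

\bibitem{Re} A. R\'enyi, Representations for real numbers and their ergodic properties, \emph{Acta Math. Acad. Sci. Hungar.} 8 (1957).

\bibitem{Schi} A. Schief, Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} 122 (1994).

\bibitem{Schn} D. Schnellmann, Typical points for one-parameter families of piecewise expanding maps of the interval, \emph{Discrete Contin. Dyn. Syst.} 31 (2011).

\bibitem{SLD} Y. Sun, B. Li and Y. Ding, Subshifts of finite type and matching for intermediate $\beta$-transformations, arXiv:2211.15239.

\end{thebibliography}

\end{document}
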